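# The five-vertex determinant by row operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burenev and Pronko expressed the partition function of the inhomogeneous five-vertex model with boxed-plane-partition boundary conditions as a determinant. We prove their formula using only row operations and the Vandermonde determinant. Each lattice vertex corresponds to at most one operation on a row, so the determinant expands directly into the sum over configurations. We also derive both of their Hankel formulas for the homogeneous model from a single Wronskian computation.

## 1. The theorems

Let $L,M\ge1$ and $0\le N\le L$, and put $K=L-N$. Take a grid with $L$ columns, numbered from right to left, and $M$ rows, numbered from top to bottom. Each vertex has four edges, counting the external edges on the boundary.

A *configuration* is a family of $N$ vertex-disjoint paths going up and right. They enter at the bottom of the $N$ leftmost columns and leave at the top of the $N$ rightmost columns.

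Let $\alpha,\Delta,u_1,\dots,u_L,\xi_1,\dots,\xi_M$ be nonzero complex numbers. The vertex in column $j$ and row $k$ has the following weight, where $u=u_j$ and $\xi=\xi_k$.

| occupied edges | none | bottom, top | left, right | bottom, right | left, top |
|---|---|---|---|---|---|
| weight $w$ | $\frac{\alpha}{\Delta}\left(\frac u\xi-\frac\xi u\right)$ | $\frac{u}{\alpha\xi}$ | $\frac{\alpha u}{\xi}$ | $1$ | $1$ |

The partition function $Z$ is the sum over configurations of the product of all vertex weights. Put

$$
a(u)=\frac{\alpha^M}{\Delta^M}\prod_{k=1}^M\Big(\frac u{\xi_k}-\frac{\xi_k}u\Big),\qquad
d(u)=\frac1{\alpha^M}\prod_{k=1}^M\frac u{\xi_k},\qquad
\kappa=\frac{\alpha^{M(L-2N)}}{\Delta^{K(M-N)}}.
$$

**Theorem 1** (Burenev–Pronko [1]). *If $u_1^2,\dots,u_L^2$ are distinct, then*

$$
Z=\Delta^{NK}\,\frac{u_1\cdots u_K}{u_1\cdots u_N}\,
\frac{\det\mathcal V}{\prod_{i<j}(u_j^2-u_i^2)},\qquad
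\mathcal V_{ij}=\begin{cases}d(u_j)u_j^{2i-1},&1\le i\le N,\\ a(u_j)u_j^{2i-3},&N<i\le L.\end{cases}
\tag{1}
$$

The monomial in (1) equals $\prod_{j=1}^{|L-2N|}u_{n+j}^{\operatorname{sgn}(L-2N)}$ with $n=\min(N,K)$. This is the form proved in [1, Theorem 5]. In the November 2020 arXiv text, Theorem 1 has $u_j$ in place of $u_{n+j}$. That is a misprint: for $L=3$ and $M=N=1$, the only configuration has weight $\alpha u_2/\xi_1$, whereas the printed formula gives $\alpha u_1/\xi_1$.

In the *homogeneous* model all $u_j=u$ and all $\xi_k=1$. Write $x=u^2$, $x^{1/2}=u$, $\partial=d/dx$ and $\theta=x\partial$. Define

$$
H_n[h]=\det(\theta^{i+j}h)_{0\le i,j<n},\qquad
{}_2F_1(-r,b;c;t)=\sum_{k=0}^r\frac{(-r)_k(b)_k}{(c)_k\,k!}\,t^k.
$$

**Theorem 2** (Burenev–Pronko [1]). *For the homogeneous model with $N\le M$,*

$$
Z=\kappa\,(-1)^{\binom K2}x^{\frac{LM}2-\frac{K(K-3)}2}\,H_K[h_1]
\prod_{i=1}^K\frac{M!\,(M+i-1)!}{(M-N)!\,(M+K-1)!\,(N+i-1)!}
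\tag{2}
$$

*and*

$$
Z=\kappa\,x^{LN-\frac{LM}2-\frac{N(N+1)}2}(x-1)^{LM}\,H_N[h_2]
\prod_{i=1}^N\frac{(M+K-N)!}{(L-i)!\,(M-i)!},
\tag{3}
$$

*where*

$$
\begin{aligned}
h_1&=\frac{(x-1)^{M+K-N-1}}{x^{M+1}}\,{}_2F_1(-N,K-1;-M;x),\\
h_2&=\frac{x^{M-L+1}}{(x-1)^{M+K-N+1}}\,{}_2F_1(-K,1-K;N-M-K;1-x).
\end{aligned}
$$

## 2. Earlier proofs and what is new

For $L=2N$, an equivalent determinant is due to Bogoliubov [2], and the Hankel form to Pronko [3]. I know three approaches to the general formula or its close variants. All start from the Yang–Baxter equation.

- Burenev and Pronko [1] derive commutation relations for the column operators and compute their action on Bethe vectors. They then check that the determinant satisfies two interlocking recursions, with separate cases $L\ge2N$ and $L\le2N$. Their proof of Theorem 2 passes through Schur complements, multiple contour integrals and two-variable Wronskians.
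- The shortest approach is that of Shigechi and Uchiyama [4], which Motegi [5] applied to the five-vertex model with slightly different boundary conditions. One derives the commutation relations, proves a formula for commuting one product of operators past another, and evaluates a frozen partition function. The result is a sum over subsets, which is the Laplace expansion of a determinant like (1).
- De Gier, Kenyon, Wheeler and Zhou [6] recently obtained an $N\times N$ determinant of contour integrals for arbitrary top and bottom boundaries, a generality not treated here. They use auxiliary partition functions computed by interpolation, Cauchy identities and an orthogonality relation.

**What is new** here is the proofs. The proof of Theorem 1 rests on the identity

$$
1-\frac yz=\Big(1-\frac yx\Big)+\frac yx\Big(1-\frac xz\Big).
\tag{4}
$$

It treats all $L,M,N$ at once. It needs no Yang–Baxter equation, operator algebra, symmetry of $Z$, interpolation or summation formula. The proof of Theorem 2 uses no integrals or matrix inversion.

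Two ingredients have known antecedents. Up to a change of variables, the functions $f_i$ below are the rows of the Ikeda–Naruse bialternant for factorial Grothendieck polynomials [7]. Lemma 3 is a form of the familiar rule for exchanging two adjacent parameters of those polynomials; see [8, 9] for their connection with the five-vertex model. The step that shortens the proof is to treat the row and column parameters together as the parameters of one bialternant, evaluate it at the column parameters, and border it by $N$ monomial rows. Every unwanted boundary condition then gives a determinant that visibly vanishes. No result of [1–9] is used in Sections 3 and 4.

## 3. Proof of Theorem 1

Put $x_j=u_j^2$, $y_k=\xi_k^2$ and $p(z)=\prod_{k=1}^M(1-y_k/z)$. For functions $g_1,\dots,g_L$ of $z$, write

$$
[g_1,\dots,g_L]=\det\big(g_i(x_j)\big)_{i,j=1}^L,\qquad
V=[1,z,\dots,z^{L-1}]=\prod_{i<j}(x_j-x_i).
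$$

Call an edge *marked* if it is horizontal and occupied, or vertical and empty. Write $1$ for marked and $0$ for unmarked. The table gives the marks at each of the five vertices. It also defines a *reduced weight* $w'$, where $x=x_j$ and $y=y_k$.

| occupied edges | marks (left, top) | marks (bottom, right) | $w'$ |
|---|---|---|---|
| bottom, top | $00$ | $00$ | $1$ |
| left, top | $10$ | $10$ | $1$ |
| left, right | $11$ | $11$ | $1$ |
| none | $01$ | $10$ | $1-y/x$ |
| bottom, right | $01$ | $01$ | $y/x$ |

Let $Z'$ be the partition function with the reduced weights. We prove that

$$
[z,\dots,z^N,\;z^Np,\dots,z^{L-1}p]=x_{K+1}\cdots x_L\;V\,Z'.
\tag{5}
$$

This is (1) up to normalization, as we check in §3.3.

### 3.1. One vertex

A *cut* is a staircase of up and right steps, running midway between the grid lines, from the bottom-left corner of the grid to the top-right corner. It crosses $L+M$ edges, one on each grid line. Let $s_1,\dots,s_{L+M}$ be the parameters ($x_j$ or $y_k$) of these lines, in the order crossed.

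To a cut with $K$ marked edges, in positions $m_1<\dots<m_K$, attach the determinant

$$
\Phi=[z,\dots,z^N,\,f_1,\dots,f_K],\qquad
f_i(z)=z^{N+i-1}\prod_{e<m_i}\Big(1-\frac{s_e}z\Big).
$$

Suppose that a cut crosses the left and top edges of a vertex, in positions $n$ and $n+1$. Move it past the vertex, so that it crosses the bottom and right edges instead. This changes $(s_n,s_{n+1})$ from $(y,x)$ to $(x,y)$. Write $\Phi$ and $\Phi'$ for the determinants of the old and new cuts, displaying only the marks in these two positions. All other marks are kept fixed.

**Lemma 3.** *The determinants obey the rules in the table:*

$$
\Phi(00)=\Phi'(00),\qquad \Phi(10)=\Phi'(10),\qquad \Phi(11)=\Phi'(11),
$$

$$
\Phi(01)=\Big(1-\frac yx\Big)\Phi'(10)+\frac yx\,\Phi'(01).
$$

*Proof.* Exchanging $s_n$ and $s_{n+1}$ can change $f_i$ only if $m_i=n+1$. This settles the cases $00$ and $10$.

In the case $11$, that row changes from $(z-y)f_{i-1}$ to $(z-x)f_{i-1}$. The difference is a constant multiple of the preceding row $f_{i-1}$.

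In the case $01$, the three determinants agree except in the row $f_i$. In $\Phi(01)$, $\Phi'(10)$ and $\Phi'(01)$, this row is a common function times $1-y/z$, $1$ and $1-x/z$ respectively. Apply (4). ∎

### 3.2. The whole grid

Start with the cut that runs up the left side and then along the top. The boundary conditions give $m_i=M+i$. Thus $f_i$ is $z^Np$ times a monic polynomial of degree $i-1$. By row operations, $\Phi$ is the left side of (5).

Move the cut past all the vertices, row by row from the top, and from left to right in each row. At each vertex, Lemma 3 sums over the allowed states of the bottom and right edges, with their reduced weights. Hence

$$
[z,\dots,z^N,\;z^Np,\dots,z^{L-1}p]=\sum_m Z'_m\,\Phi_m .
$$

Here $m$ runs over the markings of the final cut, which runs along the bottom and then up the right side, and $\Phi_m$ is its determinant. The coefficient $Z'_m$ is the reduced partition function with the original left and top boundaries, and with bottom and right boundaries given by $m$.

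The final cut has $(s_1,\dots,s_L)=(x_L,\dots,x_1)$. Therefore:

- If some $m_i>L$, then $f_i$ vanishes at every $x_j$, so $\Phi_m=0$.
- If $m_1\le N$, then $f_1$ is a linear combination of $z,\dots,z^N$, so $\Phi_m=0$.

Only $m=(N+1,\dots,L)$ remains. This marking says that the right boundary is empty and that exactly the $N$ leftmost bottom edges are occupied. So $Z'_m=Z'$.

For this marking, $f_i=\prod_{e<N+i}(z-s_e)$ is monic of degree $N+i-1$. The rows $z,\dots,z^N$ reduce $f_1$ to its constant term $(-1)^Nx_{K+1}\cdots x_L$. Moving this row to the top cancels the sign. The rows $f_2,\dots,f_K$ then reduce to $z^{N+1},\dots,z^{L-1}$. Thus

$$
\Phi_m=x_{K+1}\cdots x_L\,V.
$$

If $K=0$ the same equality holds, since then $\Phi_m=[z,\dots,z^L]$. This proves (5).

### 3.3. Normalization

Let $b,t,\ell,r\in\{0,1\}$ be the occupation numbers of the bottom, top, left and right edges of a vertex. Comparing the two tables gives, in all five cases,

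$$
w=\frac u\xi\;\alpha^{1-b-t}\,\Delta^{b+\ell-1}\,u^{b-t}\,\xi^{\ell-r}\;w'.
$$

Each path crosses $M$ rows and moves $K$ steps to the right. So over the whole grid, $\sum b=\sum t=MN$ and $\sum\ell=NK$. The exponents $b-t$ telescope along columns, and the exponents $\ell-r$ telescope along rows. Hence

$$
Z=\kappa\,\Big(\prod_{j,k}\frac{u_j}{\xi_k}\Big)\frac{u_{K+1}\cdots u_L}{u_1\cdots u_N}\;Z'.
\tag{6}
$$

Next, $a(u)=(\alpha^2/\Delta)^Md(u)\,p(u^2)$. Take the factor $d(u_j)/u_j$ out of column $j$ of $\mathcal V$, and the factor $(\alpha^2/\Delta)^M$ out of each of its last $K$ rows. What remains is the left side of (5). Therefore

$$
\Delta^{NK}\,\frac{\det\mathcal V}{V}
=\kappa\,\Big(\prod_{j,k}\frac{u_j}{\xi_k}\Big)\frac{u_{K+1}\cdots u_L}{u_1\cdots u_K}\;Z'.
$$

Comparison with (6) gives (1). ∎

## 4. Proof of Theorem 2

We use two standard facts about the normalized Wronskian

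$$
W[g_1,\dots,g_L]=\det\Big(\frac{\partial^{j-1}g_i(x)}{(j-1)!}\Big)_{i,j=1}^L.
$$

It is the limit of $[g_1,\dots,g_L]/V$ as all $x_j\to x$, and it satisfies $W[\psi g_1,\dots,\psi g_L]=\psi^LW[g_1,\dots,g_L]$. Since $Z$ is continuous in the $u_j$, equations (5) and (6) give

$$
Z=\kappa\,x^{\frac{LM}2-N}\,W[x,\dots,x^N,\;x^Np,\dots,x^{L-1}p],\qquad p=x^{-M}(x-1)^M.
\tag{7}
$$

**Lemma 4.** *Let $r,n\ge0$ with $r+n=L$, and let $\lambda,\mu$ be integers. Put $\phi=x^\lambda(x-1)^\mu$, $g=(x-1)^{n-1}\phi$ and $c_j=\prod_{k=1}^j(\mu+n-k)$. Then*

$$
H_n[\partial^rg]=(-x)^{\binom n2}\Big(\prod_{j=0}^{n-1}c_j\,(r+j)!\Big)\,
W[1,\dots,x^{r-1},\;\phi,\dots,x^{n-1}\phi].
$$

*Proof.* We compute $U=W[1,\dots,x^{r-1},\,g,\theta g,\dots,\theta^{n-1}g]$ in two ways. First,

$$
\theta\big(x^\lambda(x-1)^k\big)=k\,x^\lambda(x-1)^{k-1}+(\lambda+k)\,x^\lambda(x-1)^k.
$$

So $\theta^jg$ equals $c_j(x-1)^{n-1-j}\phi$ plus a linear combination of the functions $(x-1)^k\phi$ with $n-1-j<k\le n-1$. Triangular changes of rows and a reversal of their order give

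$$
U=(-1)^{\binom n2}c_0\cdots c_{n-1}\,W[1,\dots,x^{r-1},\;\phi,\dots,x^{n-1}\phi].
$$

Second, the matrix of $U$ is block triangular, and its first $r\times r$ block has determinant $1$. Thus

$$
x^{\binom n2}\,U\prod_{j=0}^{n-1}(r+j)!=\det\big(x^j\partial^{r+j}\theta^ig\big)_{0\le i,j<n}.
$$

Since $\partial^r\theta=(\theta+r)\partial^r$, we have

$$
x^j\partial^{r+j}\theta^i=\theta(\theta-1)\cdots(\theta-j+1)\cdot(\theta+r)^i\,\partial^r.
$$

The two polynomials in $\theta$ are monic of degrees $j$ and $i$. Column and row operations therefore turn the last determinant into $H_n[\partial^rg]$. ∎

We apply the lemma twice.

**First application.** Take the common factor $x$ out of the Wronskian in (7). The lemma applies with $(r,n)=(N,K)$ and $\phi=x^{N-M-1}(x-1)^M$. Here $c_j=(M+K-1)!/(M+K-1-j)!$. With $g_1=x^{N-M-1}(x-1)^{M+K-1}$, we get

$$
Z=\kappa\,x^{\frac{LM}2+K}(-x)^{-\binom K2}\,H_K[\partial^Ng_1]
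\prod_{i=1}^K\frac{(M+i-1)!}{(M+K-1)!\,(N+i-1)!}.
\tag{8}
$$

**Second application.** Take out the common factor $x^Np$ instead, and exchange the two blocks of rows, which gives the sign $(-1)^{NK}$. The lemma applies with $(r,n)=(K,N)$ and $\phi=x^{M-N+1}(x-1)^{-M}$. Here $c_j=(-1)^j(M-N+j)!/(M-N)!$. With $g_2=x^{M-N+1}(x-1)^{N-M-1}$, we get

$$
Z=\kappa\,(-1)^{NK}x^{LN-\frac{LM}2-\frac{N(N+1)}2}(x-1)^{LM}\,H_N[\partial^Kg_2]
\prod_{i=1}^N\frac{(M-N)!}{(L-i)!\,(M-i)!}.
\tag{9}
$$

It remains to write the two derivatives in hypergeometric notation. The classical Rodrigues formula [10, (15.5.9) with $a=0$] reads

$$
\frac{d^r}{dt^r}\big[t^A(1-t)^B\big]=(A-r+1)_r\;t^{A-r}(1-t)^{B-r}\,{}_2F_1(-r,A+B-r+1;A-r+1;t).
$$

It extends by continuity to negative integers $A$, because no denominator in the terminating sum vanishes there. Take $A=N-M-1$. The choices $(t,r,B)=(x,N,M+K-1)$ and $(1-x,K,M-N+1)$ give

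$$
\partial^Ng_1=\frac{M!}{(M-N)!}\,h_1,\qquad
\partial^Kg_2=(-1)^K\frac{(M+K-N)!}{(M-N)!}\,h_2.
$$

Since $H_n[ch]=c^nH_n[h]$ for a constant $c$, equations (8) and (9) become (2) and (3). ∎

## 5. A remark on the operator form

Theorem 5 of [1] states (1) for a vacuum expectation value in any representation of the model's Yang–Baxter algebra, with arbitrary vacuum eigenvalues $a$ and $d$. This follows formally from the lattice case.

The defining relations of the algebra move the generators $A$ and $D$ to the right past $B$, and replace $CB$ by products of $A$ and $D$. For fixed $u_j$ and $\Delta$, they reduce the expectation value to a form that is linear in each pair $(a(u_j),d(u_j))$ and independent of the representation. The right side of (1) is also such a form.

By Theorem 1, the two forms agree on the lattice representations. For $M=L$, the function $p$ can be any polynomial in $1/z$ of degree $L$ with constant term $1$. By Lagrange interpolation, the ratios $a(u_j)/d(u_j)=(\alpha^2/\Delta)^Mp(x_j)$ then fill a dense subset of $\mathbb C^L$. So the two forms agree identically.
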